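\documentclass[11pt,oneside]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Om}{\Omega}
\newcommand{\oO}{\overline\Omega}
\newcommand{\rd}{\,{\rm d}}
\newcommand{\uc}{\underline c}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{\bf\large Global stability in the heterogeneous diffusive
Lotka-Volterra competition model by a contraction argument}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-14mm}
\begin{quote}
\noindent{\bf Abstract.}
A short common proof is given for the two global stability theorems of Ni, Shi
and Wang on Lotka-Volterra competition in a heterogeneous habitat. The steady
state of the diffusive logistic equation is shown to depend non-expansively on
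the carrying capacity, in weighted $L^2$ and $L^3$ norms. Both theorems follow by
iterating this scalar estimate. For constant diffusion and competition
coefficients the proof gives more: any number of species converge to a single
equilibrium, whatever the resources, if the matrix of interspecific competition
has spectral radius less than one.
\end{quote}

\section{Introduction}

When resources vary from place to place, competing populations settle, if at all,
into nonconstant distributions for which no formula is available \cite{cc2003}.
The question of whether they do settle is studied here for the system
\begin{equation}\label{LV}
\begin{cases}
\displaystyle\partial_tu_i=d_i(x)\Delta u_i
 +u_i\Big(m_i(x)-\sum_{j=1}^ka_{ij}(x)u_j\Big),&x\in\Om,\ t>0,\\
\partial_\nu u_i=0,&x\in\partial\Om,\ t>0,\\
u_i(x,0)=\varphi_i(x),&x\in\oO,
\end{cases}
\end{equation}
where $1\le i\le k$. Throughout, $\Om\subset\mathbb R^N$ is a bounded domain of
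class $C^{2+\alpha}$, $0<\alpha<1$, and
\[
d_i,m_i,a_{ij}\in C^\alpha(\oO),\qquad d_i>0,\quad a_{ii}>0,\quad a_{ij}\ge0
\quad\text{on }\oO.
\]
A \emph{solution} of \eqref{LV} always has continuous initial data with
$\varphi_i\ge0$ and $\varphi_i\not\equiv0$ for every $i$.

In a homogeneous habitat, global stability is classically obtained from Volterra's
Lyapunov function \cite{goh}. For two weakly competing species with heterogeneous
resources, He and Ni \cite{hn} determined the dynamics by combining linear
stability with the theory of monotone systems; see \cite{fl,ghn} for variable
competition coefficients. That theory does not apply to \eqref{LV} when $k\ge3$.
Ni, Shi and Wang \cite{nsw} used weighted Lyapunov functionals to prove two
theorems. The first concerns two species and allows all coefficients to vary.

\begin{theorem}[{\cite[Theorem 1.1]{nsw}}]\label{two}
Let $k=2$ and $a_{12},a_{21}>0$ on $\oO$. Let $u^*=(u_1^*,u_2^*)$ be a positive
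equilibrium of \eqref{LV}, and let $\beta_i,\tilde\beta_i$ be positive constants
with
\begin{equation}\label{beta}
\beta_1\le\frac{u_1^*d_2}{u_2^*d_1}\le\beta_2,\qquad
\tilde\beta_1\le\frac{u_1^*}{u_2^*}\le\tilde\beta_2\qquad\text{on }\oO.
\end{equation}
Every solution converges to $u^*$ in $C^2(\oO)$ under any one of the following
conditions, where extrema are taken over $\oO$ and $\lambda>0$ is a constant.
\begin{enumerate}[leftmargin=4em]
\item[$\mathbf{(A_1)}$]
$\dfrac{\min(a_{11}a_{22})}{\max a_{12}\,\max a_{21}}>\sqrt{\beta_2/\beta_1}$.
\item[$\mathbf{(A_2)}$]
$\min\dfrac{a_{11}a_{22}}{a_{12}a_{21}}>\sqrt{\beta_2/\beta_1}$, and
$a_{12}=\lambda a_{21}$.
\item[$\mathbf{(A_3)}$]
$\dfrac{\min[a_{11}a_{22}/(d_1d_2)]}{\max(a_{12}/d_1)\max(a_{21}/d_2)}
>\sqrt{\tilde\beta_2/\tilde\beta_1}$.
\item[$\mathbf{(A_4)}$]
$\min\dfrac{a_{11}a_{22}}{a_{12}a_{21}}>\sqrt{\tilde\beta_2/\tilde\beta_1}$, and
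$a_{12}/d_1=\lambda a_{21}/d_2$.
\end{enumerate}
\end{theorem}

In the second theorem $k$ is arbitrary, $d_i$ and $a_{ij}$ are constants, and
$a_{ii}=1$. Write $B=(b_{ij})=(a_{ij})-I$, $m_i^+=\max m_i$ and $m_i^-=\min m_i$.
For $1\le\ell\le k$, consider the linear equations
\begin{equation}\label{c}
\bar c_i+\sum_{j=1}^\ell b_{ij}\uc_j=m_i^+,\qquad
\uc_i+\sum_{j=1}^\ell b_{ij}\bar c_j=m_i^-,\qquad 1\le i\le\ell.
\end{equation}
We call a matrix $M$ \emph{diagonally stable} if $QM+M^TQ$ is positive definite for
some diagonal matrix $Q$ with positive diagonal entries.

\begin{theorem}[{\cite[Theorem 1.2]{nsw}}]\label{many}
Let $d_i$ and $a_{ij}$ be constants, with $a_{ii}=1$.
\begin{enumerate}
\item[{\rm(i)}] Let \eqref{c} with $\ell=k$ have a solution with
$0<\uc_i\le\bar c_i$, and let $I-B-\mathbf c_1$ be diagonally stable, where
$\mathbf c_1={\rm diag}(1-\uc_i/\bar c_i)$. Then \eqref{LV} has exactly one positive
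equilibrium, and every solution converges to it in $C^2(\oO)$.
\item[{\rm(ii)}] Let \eqref{c} with $\ell=i_0$ have a positive solution such that
\begin{equation}\label{ext}
m_i^+-\sum_{j=1}^{i_0}a_{ij}\uc_j<0,\qquad i_0<i\le k,
\end{equation}
and let $I-B$ be diagonally stable. Then \eqref{LV} has an equilibrium
$(u_1^*,\dots,u_{i_0}^*,0,\dots,0)$ with $u_1^*,\dots,u_{i_0}^*>0$ on $\oO$, and every
solution converges to it in $C^2(\oO)$.
\end{enumerate}
\end{theorem}

In \cite{nsw}, part (ii) carries two further hypotheses, which turn out to be
unnecessary; Remark \ref{compare} compares the formulations. We deduce Theorem
\ref{many} from the following statement, in which $\rho(B)$ is the spectral radius
of $B$ and the resources may change sign.

\begin{theorem}\label{rho}
Let $d_i$ and $a_{ij}$ be constants, with $a_{ii}=1$. If $\rho(B)<1$, then
\eqref{LV} has a nonnegative equilibrium $u^*$ to which every solution converges
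in $C^2(\oO)$.
\end{theorem}

For $k=2$ the hypothesis reads $a_{12}a_{21}<1$, which is the weak competition case
of \cite{hn}. We do not know an earlier statement for $k\ge3$.

All three theorems come from one map $T$. It assigns to each species the steady
state that it would reach if its competitors were frozen. By comparison, the
iterates $T^n0$ bound the limit points of any solution alternately from below and
from above. One integration by parts shows that the iterates converge
geometrically. This replaces the Lyapunov functionals of \cite{nsw} and the
Barbalat-type lemma that accompanies them. For $k$ species it also replaces the
auxiliary system of $2k$ ordinary differential equations, the block matrix lemmas,
the existence theorem for elliptic systems, and the separate argument for
extinction.

The ingredients have a history. Bounding a system by successive scalar logistic
problems is a classical device; see \cite{leung,cc1996}, and \cite[Section 6]{lm}
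for a recent use. The integration by parts is a Picone identity, of which a general
form is \cite[Theorem 2.1]{fl}. Our multiplier for the $L^2$ estimate is the one
behind the functional of \cite{nsw}. Cubic integrals were combined with H\"older's
inequality by He and Ni \cite{hn} for the linearized two-species problem, and by
Bai and Li \cite{bl} for ordered steady states of a nonlocal two-species model. The
contribution here is to turn such computations into Lipschitz bounds for a single
species (Lemma \ref{key}). In that form they can be iterated for any $k$, without
knowing which species survive.

Section 2 contains the scalar estimate and the comparison argument. Theorem
\ref{two} is proved in Section 3, and Theorems \ref{rho} and \ref{many} in
Section 4.

\section{Preliminaries}

Besides the maximum and comparison principles for one equation, we use two
textbook facts about parabolic problems. First, solutions of \eqref{LV}, which are
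global, bounded and positive for $t>0$ by the maximum principle, are bounded in
$C^{2+\alpha}(\oO)$ for $t\ge1$, by the $L^p$ and Schauder estimates \cite{lieb}.
Second, a bounded solution of a scalar autonomous equation that starts at a
stationary upper (lower) solution decreases (increases) uniformly to an equilibrium
\cite{sat}. Inequalities between vectors are understood componentwise.

Fix positive $d,a\in C^\alpha(\oO)$. For a carrying capacity $h\in C^\alpha(\oO)$ of
any sign, consider
\begin{equation}\label{log}
z_t=d\Delta z+az(h-z)\ \text{ in }\Om,\qquad\partial_\nu z=0\ \text{ on }\partial\Om.
\end{equation}
The next lemma is classical \cite[Chapter 3]{cc2003}. We include its proof for
completeness.

\begin{lemma}\label{scalar}
Problem \eqref{log} has an equilibrium $\Theta(h)$, either positive on $\oO$ or
identically zero, to which all solutions with positive initial data converge
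uniformly. If $\Theta(h)=0$, then
\begin{equation}\label{ray}
\int_\Om\frac adh\phi^2\rd x\le\int_\Om|\nabla\phi|^2\rd x
\qquad\text{for all }\phi\in H^1(\Om).
\end{equation}
\end{lemma}

\begin{proof}
Nonnegative equilibria are at most $\|h\|_\infty$. Hence the solution starting at
any constant $M>\|h\|_\infty$ decreases to the largest one, $\theta$, which is
positive or zero by the strong maximum principle. If $\theta>0$ and $0<\eps<1$, the
solution starting at the lower solution $\eps\theta$ increases to an equilibrium
$\eta$ with $0<\eta\le\theta$. Then $\eta=\theta$, because
\[
0=\int_\Om(\eta\Delta\theta-\theta\Delta\eta)\rd x
=\int_\Om\frac ad\theta\eta(\theta-\eta)\rd x.
\]
Any positive initial function lies between some $\eps\theta$ and some $M$, so
$\Theta(h)=\theta$ has the required property. If \eqref{ray} fails, the principal
Neumann eigenfunction $\phi>0$ of $\Delta+ah/d$ has a positive eigenvalue. A small
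multiple of $\phi$ is then a lower solution, so $\theta>0$.
\end{proof}

It follows that $\Theta$ preserves order, that $\Theta(c)=\max\{c,0\}$ for constant
$c$, and that any positive equilibrium of \eqref{log} equals $\Theta(h)$. We come to
the main estimate.

\begin{lemma}\label{key}
Let $g,h\in C^\alpha(\oO)$. Take either $p=2$ and $\omega=a\Theta(g)/d$, or $p=3$ and
$\omega=a/d$. Then
\[
\int_\Om\omega\,|\Theta(h)-\Theta(g)|^p\rd x\le\int_\Om\omega\,|h-g|^p\rd x.
\]
\end{lemma}

\begin{proof}
Put $\theta=\Theta(h)$, $\eta=\Theta(g)$ and $w=\theta-\eta$. By H\"older's inequality
it suffices to prove that
\[
J:=\int_\Om\omega\,|w|^{p-2}w\,[w-(h-g)]\rd x\le0.
\]
If $\theta,\eta>0$, then $r=\theta/\eta$ satisfies $\partial_\nu r=0$ and
\[
{\rm div}(\eta^2\nabla r)=\eta\Delta\theta-\theta\Delta\eta
=\frac ad\theta\eta\,[w-(h-g)].
\]
The function $\psi(r)=|r-1|^{p-2}(1-1/r)$ is $C^1$ and increasing on $(0,\infty)$,
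and $\frac ad\theta\eta\,\psi(r)=\omega|w|^{p-2}w$. Therefore
\[
J=\int_\Om\psi(r)\,{\rm div}(\eta^2\nabla r)\rd x
=-\int_\Om\eta^2\psi'(r)|\nabla r|^2\rd x\le0.
\]
If $\theta=0$, the equation for $\eta$ and \eqref{ray} give
\[
J=\int_\Om\frac ad\eta^2(h+\eta-g)\rd x
=\int_\Om\Big(\frac adh\eta^2-|\nabla\eta|^2\Big)\rd x\le0.
\]
The case $\eta=0$ is trivial for $p=2$, and follows by exchanging $g$ and $h$ for
$p=3$.
\end{proof}

Let $\Theta_i$ be the map $\Theta$ for $d=d_i$ and $a=a_{ii}$. For
$v\in C^\alpha(\oO)^k$ define
\[
H_i(v)=\frac1{a_{ii}}\Big(m_i-\sum_{j\ne i}a_{ij}v_j\Big),\qquad
(Tv)_i=\Theta_i(H_i(v)),
\]
and set $v^n=T^n0$. The $i$-th equation of \eqref{LV} becomes
\[
\partial_tu_i=d_i\Delta u_i+a_{ii}u_i(H_i(u)-u_i).
\]

\begin{lemma}\label{squeeze}
If $v^n\to u^*$ in $L^2(\Om)^k$, then $u^*$ is an equilibrium of \eqref{LV}, and
every solution converges to $u^*$ in $C^2(\oO)$.
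\end{lemma}

\begin{proof}
Let $u$ be a solution. Its orbit for $t\ge1$ is relatively compact in $C^2(\oO)^k$;
let $K$ be the set of its limit points as $t\to\infty$. We claim that $T$ sends
lower bounds of $K$ to upper bounds, and upper bounds to lower bounds.

Let $v\in C^\alpha(\oO)^k$ be a lower bound and let $\eps>0$. Since $H_i$ reverses
order, compactness gives $t_0>0$ with $H_i(u)\le H_i(v)+\eps$ for $t\ge t_0$.
Compare $u_i$ with the solution of \eqref{log}, for $h=H_i(v)+\eps$, that starts at
$u_i(\cdot,t_0)>0$. By Lemma \ref{scalar},
\[
\zeta_i\le\Theta_i(H_i(v)+\eps)\qquad\text{for all }\zeta\in K.
\]
As $\eps\to0$, the right side tends to $(Tv)_i$ in $L^3(\Om)$ by Lemma \ref{key}.
Thus $Tv$ is an upper bound. The other half of the claim follows on reversing the
inequalities and replacing $\eps$ by $-\eps$.

Since $0$ is a lower bound, $v^{2n}\le\zeta\le v^{2n+1}$ for all $n$ and all
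$\zeta\in K$. Hence $K=\{u^*\}$, that is, $u\to u^*$ in $C^2(\oO)$. Finally,
$\partial_tu$ tends to the right side of \eqref{LV} evaluated at $u^*$, and this
limit vanishes because $u$ is bounded.
\end{proof}

\section{Competition of two species}

Here we apply Lemma \ref{key} with $p=2$.

\begin{proof}[Proof of Theorem \ref{two}]
As $u^*$ is a positive equilibrium, $Tu^*=u^*$. Let $\{i,j\}=\{1,2\}$, and put
\[
E_i^n=\int_\Om\frac{a_{ii}u_i^*}{d_i}(v_i^n-u_i^*)^2\rd x,\qquad
\kappa_i=\max_{\oO}\bigg(\frac{a_{ij}^2}{a_{11}a_{22}}\cdot
\frac{u_i^*d_j}{u_j^*d_i}\bigg).
\]
Lemma \ref{key}, with $h=H_i(v^n)$ and $g=H_i(u^*)$, gives
\[
E_i^{n+1}\le\int_\Om\frac{a_{ij}^2u_i^*}{a_{ii}d_i}(v_j^n-u_j^*)^2\rd x
\le\kappa_iE_j^n.
\]
Hence $E_i^{n+2}\le\kappa_1\kappa_2E_i^n$, and by Lemma \ref{squeeze} it is enough to
check that $\kappa_1\kappa_2<1$. By \eqref{beta},
\[
\kappa_1\kappa_2\le\frac{\beta_2}{\beta_1}\,
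\max_{\oO}\frac{a_{12}^2}{a_{11}a_{22}}\,\max_{\oO}\frac{a_{21}^2}{a_{11}a_{22}}.
\]
The right side is less than $1$ under $\mathbf{(A_1)}$. The same is true under
$\mathbf{(A_2)}$, where $a_{12}^2=\lambda a_{12}a_{21}$ and
$a_{21}^2=\lambda^{-1}a_{12}a_{21}$. Finally, $\kappa_1$ and $\kappa_2$ do not change
when the $i$-th row of $(a_{ij})$ is divided by $d_i$ and each $d_i$ is replaced by
$1$. With $\tilde\beta_i$ in place of $\beta_i$, this substitution turns
$\mathbf{(A_1)}$ and $\mathbf{(A_2)}$ into $\mathbf{(A_3)}$ and $\mathbf{(A_4)}$.
\end{proof}

\section{Competition of $k$ species}

From now on $d_i$ and $a_{ij}$ are constants and $a_{ii}=1$, so that
$H_i(v)=m_i-(Bv)_i$. We apply Lemma \ref{key} with $p=3$, whose weight is now
constant.

\subsection{Global stability of a nonnegative equilibrium}

\begin{proof}[Proof of Theorem \ref{rho}]
Let $[v]$ be the column vector with entries $\|v_i\|_{L^3(\Om)}$. Lemma \ref{key} and
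the triangle inequality give
\begin{equation}\label{contr}
[Tv-Ty]\le B\,[v-y],\qquad v,y\in C^\alpha(\oO)^k.
\end{equation}
Thus $[v^{n+1}-v^n]\le B^n[v^1]$, which is summable because $\rho(B)<1$. So $v^n$
converges in $L^3(\Om)^k$ to some $u^*\ge0$, and Lemma \ref{squeeze} applies.
\end{proof}

\subsection{Positive and semitrivial equilibria}

It remains to verify that $\rho(B)<1$ and to find which components of $u^*$ vanish.

\begin{proof}[Proof of Theorem \ref{many}]
In both parts there is a positive diagonal matrix $Q$ with $z^TQ(I-B)z>0$ for all
$z\ne0$; in (i) this holds because $\mathbf c_1$ is diagonal and nonnegative. By the
Perron-Frobenius theorem, the nonnegative matrix $B$ has a real eigenvector $z$
with eigenvalue $\rho(B)$. Then $(1-\rho(B))z^TQz>0$, so $\rho(B)<1$. By Theorem
\ref{rho}, every solution converges to the equilibrium $u^*=\lim v^n$. In
particular, there is no positive equilibrium other than $u^*$.

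Let $\ell=k$ in (i) and $\ell=i_0$ in (ii). The inequality $\uc\le\bar c$ holds in
(ii) as well. Indeed, if $B_\ell$ is the leading $\ell\times\ell$ block of $B$, then
$(I-B_\ell)(\bar c-\uc)\ge0$ by \eqref{c}, and
$(I-B_\ell)^{-1}=\sum_{n\ge0}B_\ell^n\ge0$ since $\rho(B_\ell)\le\rho(B)<1$.

Set $\uc_i=\bar c_i=0$ for $i>\ell$. If $\uc\le v\le\bar c$, then \eqref{c} and
\eqref{ext} give
\[
\uc_i\le H_i(v)\le\bar c_i\quad(i\le\ell),\qquad H_i(v)<0\quad(i>\ell).
\]
Since $\Theta_i$ preserves order and fixes nonnegative constants,
$\uc\le Tv\le\bar c$. Therefore $\uc\le T^n\uc\le\bar c$ for all $n$. By
\eqref{contr}, $[T^n\uc-v^n]\le B^n[\uc]\to0$, and so $\uc\le u^*\le\bar c$. Thus
$u_i^*>0$ on $\oO$ for $i\le\ell$, and $u_i^*=0$ for $i>\ell$.
\end{proof}

\begin{remark}\label{compare}
In assumptions $\mathbf{(F_1)}$ and $\mathbf{(G_1)}$ of \cite{nsw}, the matrices
$I\pm B_\ell$ are invertible and the positive vectors $\bar c,\uc$ are defined by
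\[
(I+B_\ell)\bar c=m^-+e,\quad(I+B_\ell)\uc=m^+-e,\quad e=(I-B_\ell)^{-1}(m^+-m^-),
\]
where $m^\pm=(m_i^\pm)_{i\le\ell}$. Subtraction gives $\bar c-\uc=e$, and substituting
this for $e$ gives \eqref{c}. Condition \eqref{ext} is the first inequality in
\cite[(1.5)]{nsw}, with the misprinted summation index corrected. The second
inequality there and the hypothesis on the $i_0\times i_0$ matrix
$I_{i_0}-B_{i_0}-\mathbf c_2$ were not needed above.
\end{remark}

The ordering $\uc\le\bar c$ in part (i) is not written out in $\mathbf{(F_1)}$. It is
used tacitly in \cite{nsw}, where the diagonal stability of $I-B$ is inferred from
that of $I-B-\mathbf c_1$. We close by showing that the statement must be read with
this ordering.

\begin{example}
Let $k=2$, $a_{12}=a_{21}=2$, $m_i^-=5$ and $m_i^+=7$. The unique solution of \eqref{c}
is $\bar c_i=1$, $\uc_i=3$, and $I-B-\mathbf c_1=3I-B$ is symmetric and positive
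definite. However, the region $\{u_1\ge4,\ 0\le u_2\le1/2\}$ is invariant by
comparison, and $m_2-2u_1-u_2\le-1$ in it. Hence $u_2\to0$ for every solution that
starts there.
\end{example}

\end{document}
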